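\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\DM}{\mathcal{D}_M}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\tb}{\widetilde{\beta}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\title{A short proof of the optimal execution theorem
for c\`adl\`ag semimartingale strategies
in stochastic order book models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ackermann, Kruse and Urusov solved a trade execution problem over c\`adl\`ag
semimartingales in an order book with random depth and resilience. Their theorem
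expresses the minimal costs through a quadratic BSDE, decides when an optimal
strategy exists, and identifies that strategy. We give a short self-contained
proof of the whole theorem under the original assumptions. After a change of
variables the state is a stochastic integral of the control, and the square can
be completed in two lines. Localization replaces all but one of the martingale
estimates, and a single moment bound yields both admissibility and near-optimality
of feedback strategies.
\end{abstract}

\section{Introduction}

A large order moves the price against the trader, and both the size of this move
and the speed at which it fades vary randomly. Ackermann, Kruse and Urusov
\cite{AKU21} build these two effects into the order book model of Obizhaeva and
Wang \cite{OW} and solve the resulting execution problem over c\`adl\`ag
semimartingales. The purpose of this article is to simplify the proof of their
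main theorem.

The model is driven by a continuous local martingale $M$ on a finite interval
$[0,T]$. The \emph{price impact process} $\gamma$ solves
\begin{equation}\label{eq:gamma}
d\gamma_s=\gamma_s(\mu_s\,d[M]_s+\sigma_s\,dM_s),\qquad\gamma_0>0.
\end{equation}
An \emph{execution strategy} for a position $x\in\R$ held at time $t$ is a
c\`adl\`ag semimartingale $X$ on $[t,T]$ with $X_{t-}=x$ and $X_T=0$. Given a
\emph{resilience process} $\rho$ and $d\in\R$, its \emph{deviation process} $D$
is the unique solution of
\begin{equation}\label{eq:dev}
dD_s=-\rho_sD_s\,d[M]_s+\gamma_s\,dX_s+d[\gamma,X]_s,\qquad D_{t-}=d.
\end{equation}
With $E_t[\cdot]=E[\cdot\,|\,\cF_t]$, the expected costs and the value function are
\begin{align}
J_t(x,d,X)&=E_t\bigg[\int_{[t,T]}D_{s-}\,dX_s
 +\int_{[t,T]}\frac{\gamma_s}2\,d[X]_s\bigg],\label{eq:J}\\
V_t(x,d)&=\essinf_{X\in\cA_t(x,d)}J_t(x,d,X),\label{eq:V}
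\end{align}
where $\cA_t(x,d)$ is the class of admissible strategies defined in
Section~\ref{sec:problem}. Theorem~3.4 of \cite{AKU21} computes $V$ from a
quadratic backward stochastic differential equation (BSDE). It also shows that
an optimizer exists precisely when a certain process $\tb$, derived from the
BSDE, agrees almost everywhere with a semimartingale.\footnote{Numbers of
statements in \cite{AKU21} refer to the arXiv version.}

The proof in \cite{AKU21} rests on a representation of $J$ (Theorem~3.1 there)
and on six lemmas. Ours is also a verification argument. It is shorter for the
following reasons.
\begin{itemize}
\item We take $U=D/\gamma$ as the control and $A=X-U$ as the state. Then
\eqref{eq:dev} is \emph{equivalent} to $dA=U\,dN$ for one fixed continuous
semimartingale $N$. Hence the It\^o computations have few terms, the deviation of
a candidate strategy can simply be written down, and uniqueness and the existence
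criterion follow from one linear equation.
\item We complete the square on the closed interval $[t,T]$ and keep all terms
nonnegative, apart from a local martingale that localization removes. Of the five
stochastic integrals estimated in \cite{AKU21} only one remains, and no lemma on
the behavior of the BSDE at $T$ is needed.
\item We prove one moment bound, directly from the maximal inequality for
nonnegative local martingales. It gives all three admissibility conditions for a
feedback strategy and also bounds the excess costs of that strategy. Novikov's
criterion and the additional higher-moment estimate of \cite{AKU21} are not needed.
\end{itemize}

Several ingredients are due to others. The process $A$ and its dynamics, the
representation in Lemma~\ref{lem:square}, the feedback strategies and the idea of
approximating $\tb$ by semimartingales come from \cite{AKU21}. For strategies of
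finite variation, Fruth, Sch\"oneborn and Urusov \cite{FSU14,FSU19} rewrite the
costs by solving the deviation equation for $dX$. A rescaled deviation serves as
the control in \cite{AKU24}, which is the closest later work. In our variables
the problem resembles mean-variance hedging, with $\gamma Y$ and $\tb$ in the
roles of the opportunity and adjustment processes of \v{C}ern\'y and Kallsen
\cite{CK}. Localization is a standard device in verification proofs, and the
density argument that we use is the one from the construction of the It\^o
integral (see \cite[Chapter~5]{LG}).

We are not aware of a later approach that yields the theorem in its original
generality. The article \cite{AKU24} and its multi-asset sequel \cite{AKU25} pass
to progressively measurable strategies in a Brownian setting and then invoke the
theory of linear-quadratic stochastic control. The Hilbert space argument of Nutz
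and Voss \cite{NV} is for deterministic depth and resilience. Fu, Horst and Xia
\cite{FHX} and Cheng, Fu and Xia \cite{CFX} complete squares in a mean-field model
and in an infinite-horizon model, respectively. We use no result from any of these
papers or from \cite{AKU21}.

Section~\ref{sec:problem} completes the description of the control problem,
Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proofs} proves it.

\section{Problem formulation}\label{sec:problem}

We work on a filtered probability space $(\Omega,\cF_T,(\cF_s)_{s\in[0,T]},P)$
with the usual conditions and impose nothing else on the filtration. The
abbreviation ``a.e.''\ always refers to the measure
$\DM(C)=E[\int_0^T1_C\,d[M]]$ on $\Omega\times[0,T]$. The processes
$\mu,\sigma,\rho$ are progressively measurable with
$\int_0^T(|\rho|+|\mu|+\sigma^2)\,d[M]<\infty$ a.s., and $\gamma_0$ is
$\cF_0$-measurable. By \eqref{eq:gamma}, the process $\alpha=1/\gamma$ satisfies
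\begin{equation}\label{eq:alpha}
d\alpha=-\alpha\big((\mu-\sigma^2)\,d[M]+\sigma\,dM\big).
\end{equation}
For a continuous semimartingale $Q$ and $t\le s$ we write
$\cE(Q)_{t,s}=\exp\{Q_s-Q_t-\frac12([Q]_s-[Q]_t)\}$.

A jump at the initial time $t$ counts in integrals over $[t,T]$ and in quadratic
variations. Equivalently, one extends $X$ and $D$ to the left of $t$ by the
constants $x$ and $d$, and freezes $\gamma$, $M$ and the filtration there at their
time-$t$ values. The usual rules of stochastic calculus then cover the initial jump.

The class $\cA_t(x,d)$ consists of the execution strategies for which, a.s.,
\begin{align}
&E_t\Big[\sup_{s\in[t,T]}\gamma_s^2(X_s-\alpha_sD_s)^4\Big]<\infty,\tag{A1}\\
&E_t\Big[\Big(\int_t^T\gamma^2(X-\alpha D)^4\sigma^2\,d[M]\Big)^{1/2}\Big]<\infty,\tag{A2}\\
&E_t\Big[\Big(\int_t^T\alpha^2D^4\sigma^2\,d[M]\Big)^{1/2}\Big]<\infty.\tag{A3}
\end{align}
Conditional expectations are understood in the generalized sense:
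$E_t[\xi]=E_t[\xi^+]-E_t[\xi^-]\in(-\infty,\infty]$ whenever $E_t[\xi^-]<\infty$
a.s. A strategy $X\in\cA_t(x,d)$ is \emph{optimal} if $J_t(x,d,X)=V_t(x,d)$ a.s.

\section{Main result}\label{sec:main}

Put $\kappa=\frac12(2\rho+\mu-\sigma^2)$ and consider the BSDE
\begin{equation}\label{eq:bsde}
dY=\bigg(\frac{((\rho+\mu)Y+\sigma Z)^2}{\sigma^2Y+\kappa}-\mu Y-\sigma Z\bigg)d[M]
+Z\,dM+dM^\perp,\qquad Y_T=\frac12.
\end{equation}
In a solution $(Y,Z,M^\perp)$, the process $Y$ is adapted and c\`adl\`ag, $Z$ is
progressively measurable, and $M^\perp$ is a c\`adl\`ag local martingale with
$M_0^\perp=0$ and $[M^\perp,M]=0$. The assumptions of \cite{AKU21} are these:
\begin{description}
\item[$(C_{>0})$] $\kappa>0$ a.e.
\item[$(C_{\mathrm{BSDE}})$] Equation \eqref{eq:bsde} has a solution with
$0\le Y\le\frac12$ and $E[\int_0^TZ^2\,d[M]+[M^\perp]_T]<\infty$.
\item[$(C_{[M]})$] $E[e^{c[M]_T}]<\infty$ for every $c>0$.
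\end{description}
We fix a solution as in $(C_{\mathrm{BSDE}})$ and set
\begin{equation}\label{eq:beta}
\lambda=\sigma^2Y+\kappa,\qquad\tb=\frac{(\rho+\mu)Y+\sigma Z}{\lambda},
\end{equation}
with $\tb=0$ on the null set $\{\lambda\le0\}$.

\begin{theo}[{\cite[Theorem~3.4]{AKU21}}]\label{thm:main}
Assume $(C_{>0})$, $(C_{\mathrm{BSDE}})$ and $(C_{[M]})$, and let $\rho$, $\mu$
and $\tb$ be a.e.\ bounded. Let $x,d\in\R$ and $t\in[0,T]$.
\begin{enumerate}
\item[(i)] Almost surely,
\[
V_t(x,d)=\frac{Y_t}{\gamma_t}(d-\gamma_tx)^2-\frac{d^2}{2\gamma_t}.
\]
\item[(ii)] Suppose that $x\ne d/\gamma_0$ a.s. Then $\cA_0(x,d)$ contains an
optimal strategy if and only if $\tb$ agrees a.e.\ with a c\`adl\`ag
semimartingale. The optimal strategy is then unique up to $\DM$-null sets.
\item[(iii)] Suppose that $\tb=\beta$ a.e.\ for a c\`adl\`ag semimartingale
$\beta$, and put
\begin{equation}\label{eq:Q}
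Q=-\int_0^\cdot\beta\sigma\,dM-\int_0^\cdot\beta(\rho+\mu-\sigma^2)\,d[M].
\end{equation}
Then an optimal strategy in $\cA_t(x,d)$ and its deviation are given by
$X_{t-}=x$, $D_{t-}=d$ and
\begin{equation}\label{eq:feedback}
\begin{aligned}
X_s&=\Big(x-\frac d{\gamma_t}\Big)\cE(Q)_{t,s}(1-\beta_s),&
D_s&=-\Big(x-\frac d{\gamma_t}\Big)\cE(Q)_{t,s}\,\gamma_s\beta_s,\quad s\in[t,T),\\
X_T&=0,&
D_T&=-\Big(x-\frac d{\gamma_t}\Big)\cE(Q)_{t,T}\,\gamma_T.
\end{aligned}
\end{equation}
Both are unique up to $\DM$-null subsets of $\Omega\times[t,T]$.
\end{enumerate}
\end{theo}

\begin{remark}
Lemma~\ref{lem:square} below uses neither (A2), nor $(C_{[M]})$, nor the
boundedness of $\rho$, $\mu$ and $\tb$. It therefore also proves
\cite[Theorem~3.1]{AKU21}.
\end{remark}

\section{Proof of the result from Section~\ref{sec:main}}\label{sec:proofs}

Besides It\^o's formula and uniqueness for linear stochastic differential
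equations, we use three textbook facts (see \cite[Chapters II and~IV]{RY}).
\begin{enumerate}
\item[(F1)] A continuous local martingale $L$ starting at $0$ with
$E[[L]_T^{1/2}]<\infty$ is a martingale.
\item[(F2)] A nonnegative continuous local martingale $L$ starting at $1$
satisfies $P(\sup_sL_s>y)\le1/y$ for all $y>0$.
\item[(F3)] A continuous martingale of finite variation is constant.
\end{enumerate}
Fix $t$, $x$ and $d$, and define
\[
a=x-\alpha_td,\qquad v=\gamma_tY_ta^2-\tfrac12\alpha_td^2,\qquad
N=\int_0^\cdot(\rho+\mu-\sigma^2)\,d[M]+\int_0^\cdot\sigma\,dM.
\]
Part (i) asserts that $V_t(x,d)=v$, and \eqref{eq:Q} reads
$Q=-\int_0^\cdot\beta\,dN$. For a pair $(X,D)$ we always write
\[
U=\alpha D,\qquad A=X-U.
\]

The first lemma expresses the dynamics and the costs in these variables.

\begin{lemma}\label{lem:path}
Let $X$ and $D$ be c\`adl\`ag semimartingales on $[t,T]$ with $X_{t-}=x$ and
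$D_{t-}=d$. Then \eqref{eq:dev} holds if and only if
\begin{equation}\label{eq:state}
A_s=a+\int_t^sU\,dN,\qquad s\in[t,T].
\end{equation}
In this case
\begin{equation}\label{eq:cost}
D_-\,dX+\tfrac12\gamma\,d[X]
=\tfrac12\,d(\gamma U^2)+\kappa\gamma U^2\,d[M]+\tfrac12\sigma\gamma U^2\,dM.
\end{equation}
\end{lemma}

\begin{proof}
Consider the equation
\begin{equation}\label{eq:inv}
dX=\alpha\,dD+d[\alpha,D]+\rho\alpha D\,d[M].
\end{equation}
Each of \eqref{eq:dev} and \eqref{eq:inv} implies
$d[\gamma,D]=\gamma\,d[\gamma,X]$, and hence
$d[\alpha,D]=-\alpha^2\,d[\gamma,D]=-\alpha\,d[\gamma,X]$. Given this relation,
\eqref{eq:inv} is \eqref{eq:dev} multiplied by $\alpha$. The two equations are
thus equivalent. By the product rule and \eqref{eq:alpha}, equation \eqref{eq:inv}
says that $dX=dU-D\,d\alpha+\rho U\,d[M]=dU+U\,dN$, which is \eqref{eq:state}.

Moreover, \eqref{eq:inv} gives $\gamma\,d[X]=\alpha\,d[D]$, so that
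\begin{align*}
D_-\,dX+\tfrac12\gamma\,d[X]
&=\alpha\big(D_-\,dD+\tfrac12\,d[D]\big)+D\,d[\alpha,D]+\rho\alpha D^2\,d[M]\\
&=\tfrac12\,d(\alpha D^2)-\tfrac12D^2\,d\alpha+\rho\alpha D^2\,d[M].
\end{align*}
Inserting \eqref{eq:alpha} and $\alpha D^2=\gamma U^2$ yields \eqref{eq:cost}.
\end{proof}

Next we complete the square. This is the only place where the BSDE enters.

\begin{lemma}\label{lem:square}
For every $X\in\cA_t(x,d)$ the costs \eqref{eq:J} are well defined, and
\begin{equation}\label{eq:square}
J_t(x,d,X)=v+E_t\bigg[\int_t^T\lambda\gamma\,(U+\tb A)^2\,d[M]\bigg].
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:cost} over $[t,T]$, noting that $U_T=-A_T$ because $X_T=0$.
The $dM$-integral has conditional expectation zero: apply (F1) on the
$\cF_t$-measurable sets on which the left-hand side of (A3) is at most $n$, and
let $n\to\infty$. Since $\kappa>0$ a.e., the costs are well defined and
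\begin{equation}\label{eq:reduced}
J_t(x,d,X)=E_t\bigg[\tfrac12\gamma_TA_T^2+\int_t^T\kappa\gamma U^2\,d[M]\bigg]
-\tfrac12\alpha_td^2.
\end{equation}

By \eqref{eq:gamma}, \eqref{eq:bsde} and \eqref{eq:state},
\begin{align*}
d(\gamma Y)&=\gamma\lambda\tb^2\,d[M]+\gamma(\sigma Y+Z)\,dM+\gamma\,dM^\perp,\\
d(A^2)&=\big(2(\rho+\mu-\sigma^2)AU+\sigma^2U^2\big)\,d[M]+2\sigma AU\,dM.
\end{align*}
The product rule and \eqref{eq:beta} show that, for a local martingale $L$ with
$L_t=0$,
\begin{align*}
d(\gamma YA^2)-dL
&=\gamma\big(\lambda\tb^2A^2+2((\rho+\mu)Y+\sigma Z)AU+\sigma^2YU^2\big)\,d[M]\\
&=\gamma\big(\lambda(U+\tb A)^2-\kappa U^2\big)\,d[M].
\end{align*}
Choose increasing $[t,T]$-valued stopping times $\tau_n$ such that each stopped
process $L^{\tau_n}$ is a martingale and, a.s., $\tau_n=T$ for all large $n$. Then
\[
E_t\big[(\gamma YA^2)_{\tau_n}\big]
+E_t\bigg[\int_t^{\tau_n}\kappa\gamma U^2\,d[M]\bigg]
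=\gamma_tY_ta^2+E_t\bigg[\int_t^{\tau_n}\lambda\gamma(U+\tb A)^2\,d[M]\bigg],
\]
where all terms lie in $[0,\infty]$. Let $n\to\infty$. The first term tends to
$E_t[\frac12\gamma_TA_T^2]$ by dominated convergence, since $0\le Y\le\frac12$ and
$E_t[\sup_s\gamma_sA_s^2]<\infty$ by (A1). Monotone convergence applies to the two
integrals. Together with \eqref{eq:reduced} this proves \eqref{eq:square}.
\end{proof}

It remains to make the last term in \eqref{eq:square} small. We have
$\sigma^2<2\rho+\mu$ and $0<\lambda\le\rho+\mu/2$ a.e., so there is a constant
$b\ge1$ that bounds $|\rho|$, $|\mu|$, $|\sigma|$, $\lambda$ and $|\tb|$ a.e. Let
$\cB$ be the set of c\`adl\`ag semimartingales $\beta$ on $[0,T]$ with
$|\beta|\le b$ a.e., and let $\|\cdot\|$ be the norm of $L^2(\DM)$.

\begin{lemma}\label{lem:feedback}
There is a constant $C<\infty$ such that, for every $\beta\in\cB$, the formulas
\eqref{eq:Q} and \eqref{eq:feedback} define a strategy $X\in\cA_t(x,d)$ and its
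deviation $D$, and
\[
J_t(x,d,X)=v+\gamma_ta^2R^\beta\quad\text{with}\quad
R^\beta\ge0,\quad E[R^\beta]\le C\,\|\beta-\tb\|.
\]
\end{lemma}

\begin{proof}
For the pair \eqref{eq:feedback} we have $A=a\,\cE(Q)_{t,\cdot}$ on $[t,T]$ and
$U=-\beta A$ on $[t,T)$. Thus \eqref{eq:state} holds, and $D$ is the deviation of
$X$ by Lemma~\ref{lem:path}. Further, $\gamma A^2=\gamma_ta^2G$, where
\[
G_s=\frac{\gamma_s}{\gamma_t}\,\cE(Q)_{t,s}^2
=\exp\bigg\{\int_t^s\eta\,dM+\int_t^s\nu\,d[M]\bigg\}
\]
with $\eta=(1-2\beta)\sigma$ and
$\nu=\mu-\frac12\sigma^2-2\beta(\rho+\mu-\sigma^2)-\beta^2\sigma^2$. Choose $c>0$,
depending only on $b$, such that $8\eta^2+2\nu\le c$ a.e., and put
$S=\sup_{s\in[t,T]}\cE(8\int_0^\cdot\eta\,dM)_{t,s}$. Then
$G^2\le S^{1/4}e^{c[M]_T}$, and (F2) gives
$E[S^{1/2}]\le1+\int_1^\infty y^{-2}\,dy=2$. By the Cauchy--Schwarz inequality
and $(C_{[M]})$, the random variable $\Theta=(1+[M]_T)\sup_sG_s^2$ satisfies
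\begin{equation}\label{eq:moment}
E[\Theta]\le E\big[S^{1/4}e^{(c+1)[M]_T}\big]
\le\big(2E\big[e^{2(c+1)[M]_T}\big]\big)^{1/2}=:C_0<\infty.
\end{equation}

The supremum in (A1) and the integrals in (A2) and (A3) are all at most
$b^6\gamma_t^2a^4\Theta$. Hence $X\in\cA_t(x,d)$, and \eqref{eq:square} gives the
asserted formula with
\[
R^\beta=E_t\bigg[\int_t^T\lambda G\,(\beta-\tb)^2\,d[M]\bigg].
\]
Finally, $\lambda|\beta-\tb|\le2b^2$ a.e.\ and $\int_t^TG^2\,d[M]\le\Theta$. The
Cauchy--Schwarz inequality in $L^2(\DM)$ and \eqref{eq:moment} therefore yield
$E[R^\beta]\le2b^2C_0^{1/2}\|\beta-\tb\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The measure $\DM$ is finite by $(C_{[M]})$. Consider the step processes
$\sum_{i=1}^k\xi_i1_{[u_i,T]}$ with $u_i\in[0,T]$ and bounded
$\cF_{u_i}$-measurable $\xi_i$. If a progressively measurable $h\in L^2(\DM)$ is
orthogonal to all of them, then $\int_0^\cdot h\,d[M]$ is a martingale, so $h=0$
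a.e.\ by (F3). Hence $\tb$ is an $L^2(\DM)$-limit of step processes. Truncating
these at $\pm b$ gives $\beta^n\in\cB$ with $\|\beta^n-\tb\|\to0$. By
Lemmas~\ref{lem:square} and~\ref{lem:feedback},
\[
v\le V_t(x,d)\le v+\gamma_ta^2\inf_nR^{\beta^n},
\]
and the infimum is nonnegative with expectation zero. Thus $V_t(x,d)=v$.

\smallskip
(ii) and (iii) If $\tb=\beta$ a.e.\ for a c\`adl\`ag semimartingale $\beta$, then
$\beta\in\cB$ and $R^\beta=0$. So \eqref{eq:feedback} defines an optimal strategy
and its deviation.

Conversely, let $X\in\cA_t(x,d)$ be optimal. Since $\lambda\gamma>0$ a.e., part (i)
and \eqref{eq:square} force $U=-\tb A$ a.e.\ on $\Omega\times[t,T]$. Then
\eqref{eq:state} becomes the linear equation $dA=-\tb A\,dN$, $A_t=a$, whence
\[
A=a\,\cE\Big(-\int_0^\cdot\tb\,dN\Big)_{t,\cdot}.
\]
This process does not depend on $X$. Therefore $X=(1-\tb)A$ and $D=-\gamma\tb A$
are determined a.e.\ on $\Omega\times[t,T]$, which proves both uniqueness claims.
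If $t=0$ and $a\ne0$ a.s., then $A$ is a continuous semimartingale without zeros.
In that case $1-X/A$ is a c\`adl\`ag semimartingale that agrees with $\tb$ a.e.
\end{proof}

\end{document}
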